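# Mice from a Reinhardt cardinal, without the core model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlutzenberg proved by a core model induction that if there is a Reinhardt cardinal, then $M_n^\#(X)$ exists and is fully iterable for every transitive set $X$ and every $n<\omega$. We give a direct proof that uses no core model theory. The main step is an elementary argument that every iteration tree whose length has cofinality at least the critical point has a cofinal branch.

## 1. Introduction

We work in $\mathsf{ZF}(j)$, that is, ZF with a symbol $j$ allowed in Separation and Collection. Throughout, $j:V\to V$ is elementary with critical point $\kappa$.

**Theorem 1** (Schlutzenberg [11, Theorems 1.1 and 4.1]). *For every transitive set $X$ and every $n<\omega$, $M_n^\#(X)$ exists and is fully iterable, that is, $(0,\mathrm{OR})$-iterable above $X$.*

**Previous work.** The case $n=0$ was observed earlier by Goldberg (see [11]). The only earlier proof of the full theorem that I know is the one in [11]. It proceeds by induction on $n$, builds a relativized Jensen–Steel core model [5] in a generic extension of $\mathrm{HOD}(V_\eta)$, analyses its ultrapowers by factors of $j$, and ends with a phalanx comparison. It also uses the theory of iterates of $(V,j)$ [12] and Goldberg's theorem that there is a proper class of measurable cardinals [3].

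**What is new.** The proof below uses none of these tools, no $K^c$ construction or covering theorem, and no induction on $n$. The new ingredient is the following theorem, proved without any choice.

**Theorem 2.** *Every iteration tree whose length has cofinality at least $\kappa$ has a cofinal branch.*

The rest of the argument is as follows. The large cardinals below $\kappa$ give the countable mouse $M_n^\#$ and a strategy for trees of length less than $\kappa$. Theorem 2 and one Skolem hull extend this strategy to all trees. Genericity iterations then produce models with Woodin cardinals above any given set, and these models contain $M_n^\#(X)$.

**Sources of the ideas.** The use of fixed points of $j$ in Lemma 3 comes from Woodin's proof of Kunen's theorem [6, §23]. In ZFC, indecomposable ultrafilters are known to refute square principles; see [9], [7] and the references there. The proof of Theorem 2 is a choiceless argument of that kind, and its recursion is a form of Todorcevic's walks [18]. Extending a strategy through countably closed hulls is a standard device; see [16]. Like [11], we use Vopěnka's theorem to pass between HOD and $V$.

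## 2. Conventions and classical facts

Iteration trees are normal ($0$-maximal), and trees on $X$-premice are above $X$. We allow the last model of a tree to be illfounded. A *$\theta$-strategy* is an iteration strategy for trees of length less than $\theta$.

An *$n$-candidate over $X$* is an $X$-premouse with the first-order form of $M_n^\#(X)$: it is sound, projects to $X$, and is not $n$-small, but all its proper initial segments are $n$-small. It is determined by its theory with parameters from $X$. Theorem 1 says that fully iterable candidates exist.

We identify a tree $T$ on a candidate $M$ over $\emptyset$ with a set of ordinals coding $M$, the tree order, and the indices of the extenders used. Let $\mathfrak A(T)=(L_\alpha[T],\in,T)$, where $\alpha$ is least with $T\in L_\alpha[T]\models\mathsf{ZFC}^-$. Call $\bar T$ a *hull* of $T$ if $\mathfrak A(\bar T)$ embeds elementarily into $\mathfrak A(T)$.

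We use three classical **ZFC** facts about mice.

**(A) Uniqueness and condensation** ([17]; see also [13]). Let $\theta>|X|$ be an uncountable limit cardinal. There is at most one $\theta$-iterable $n$-candidate over $X$, and its $\theta$-strategy is unique. For $X=\emptyset$, every hull of a tree following this strategy also follows it.

These are consequences of comparison. The strategy picks the unique branch with an iterable Q-structure, and the Q-structures of a hull embed into those of the original tree.

**(B) Existence from Woodin cardinals** (Mitchell–Steel, Steel [8, 14, 15]). If there are $n+1$ Woodin cardinals above $\theta$ and $X\in V_\theta$ is transitive, then there is a $\theta$-iterable $n$-candidate over $X$.

This is often stated for countable $X$ and $(\omega_1+1)$-iterability. The form above follows by collapsing $V_\theta$ to $\omega$ and using uniqueness and homogeneity.

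**(C) Genericity iterations** (Woodin; see [2], [17, §7.2]). Suppose $M_{k+1}^\#$ is fully iterable and $A$ is a set of ordinals. Then there is a non-dropping iterate $P$, with least Woodin cardinal $\delta>\sup A$, such that $A$ is generic over $P$ for a forcing of size $\delta$ in $P$.

We also use textbook facts about forcing [4], including that small forcing preserves Woodin cardinals. The following two hold in ZF.

- *Homogeneity.* Let $G$ be generic for a weakly homogeneous $\mathbb P$. Any subclass of $V$ definable in $(V[G],\in,V)$ from parameters in $V$ is definable in $V$ from those parameters and $\mathbb P$.
- *Vopěnka's theorem.* Every set of ordinals belongs to a set-generic extension $\mathrm{HOD}[h]\subseteq V$.

Finally, we need choice below $\kappa$.

**(D)** There is an ordinal definable, weakly homogeneous partial order forcing that $V[G]_\kappa$ satisfies ZFC and has a proper class of Woodin cardinals.

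This comes from Woodin's method of forcing choice [19, Theorem 226]. The appendix proves exactly the form stated here.

## 3. Trees of large cofinality have branches

**Lemma 3.** *Let $\operatorname{cf}(\gamma)\ge\kappa$. There are an infinite regular $\mu<\operatorname{cf}(\gamma)$ and a proper filter $\mathcal F$ on $\gamma$, containing all final segments, such that every $f:\gamma\to\mu$ is bounded below $\mu$ on a set in $\mathcal F$.*

*Proof.* Such a filter can be pushed forward along an increasing cofinal map, so we may assume that $\gamma$ is regular.

Suppose $j(\gamma)>\gamma$. Since $j(\gamma)$ is regular, $s=\sup j[\gamma]<j(\gamma)$. Take $\mu=\omega$ and $\mathcal F=\{A\subseteq\gamma:s\in j(A)\}$. Every $f:\gamma\to\omega$ has the constant value $j(f)(s)$ on a set in $\mathcal F$.

Suppose $j(\gamma)=\gamma$, so $\gamma>\kappa$. Take $\mu=\kappa$, and let $\mathcal F$ be generated by the $\omega$-closed unbounded subsets of $\gamma$, the *$\omega$-clubs*. The intersection of two $\omega$-clubs is an $\omega$-club; this needs no choice. The set $C$ of fixed points of $j$ below $\gamma$ is $\omega$-closed. It is unbounded because it contains $\sup_k j^k(\alpha)$ for every $\alpha<\gamma$. If $f:\gamma\to\kappa$ and $\alpha\in C$, then
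$$j(f)(\alpha)=j(f(\alpha))=f(\alpha)<\kappa .$$
So $j(f)$ is bounded below $j(\kappa)$ on an $\omega$-club in $j(\gamma)$. By elementarity, $f$ is bounded below $\kappa$ on an $\omega$-club in $\gamma$. ∎

**Proof of Theorem 2.** Let $T$ have length $\gamma$, and take $\mu$ and $\mathcal F$ from Lemma 3. Only the tree order matters. Recall that each $[0,\alpha]_T$ is a closed set of ordinals, and that $[0,\xi)_T$ is cofinal in $\xi$ when $\xi$ is a limit.

Call a regressive function $r$ on a set $S\subseteq\gamma$ of limit ordinals a *guide* if, for all $\zeta<\xi$ in $S$,
$$\text{if some }\nu<_T\xi\text{ satisfies }\max(r(\zeta),r(\xi))<\nu<\zeta,\text{ then }\zeta<_T\xi. \tag{$*$}$$
Increasing $r(\zeta)$ and $r(\xi)$ preserves $(*)$.

*Step 1: guides on initial segments.* By recursion on $\alpha<\gamma$ we define a guide $r_\alpha$ on the limit ordinals $\xi\le\alpha$. Let $b=[0,\alpha]_T$. If $\xi\in b$, put $r_\alpha(\xi)=0$. Otherwise $\xi$ lies between two consecutive elements of $b$. The upper one is a successor ordinal, so write them as $\ell<\xi<u+1$. Then $\xi\le u<\alpha$, and we put
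$$r_\alpha(\xi)=\max(\ell,r_u(\xi)).$$

Suppose $\nu,\zeta,\xi$ satisfy the hypothesis of $(*)$ for $r_\alpha$. If $\xi\in b$, then $\nu\in b$. Then also $\zeta\in b$, since otherwise $r_\alpha(\zeta)\ge\max(b\cap\zeta)\ge\nu$. Hence $\zeta<_T\xi$. If $\xi\notin b$, then $\ell\le r_\alpha(\xi)<\zeta<\xi$. So $\zeta$ lies in the same gap of $b$ as $\xi$, and $(*)$ for $r_u$ gives $\zeta<_T\xi$.

*Step 2: a guide on $S=\{\xi<\gamma:\operatorname{cf}(\xi)=\mu\}$.* For $\xi\in S$, Lemma 3 shows that $\alpha\mapsto r_\alpha(\xi)$ is bounded below $\xi$ on a set in $\mathcal F$. Let $r(\xi)<\xi$ be least such that
$$A_\xi=\{\alpha\in[\xi,\gamma):r_\alpha(\xi)\le r(\xi)\}\in\mathcal F .$$
Given $\zeta<\xi$ in $S$, take $\alpha\in A_\zeta\cap A_\xi$. Then $(*)$ for $r_\alpha$ implies $(*)$ for $r$ at this pair.

*Step 3: pressing down.* Work in the ZFC model $L[{<_T},r]$. There $\gamma$ has uncountable cofinality, and $S=\operatorname{dom}(r)$ is stationary because it contains the $\mu$-th element of every club. A regressive function on a stationary subset of $\gamma$ is bounded on a stationary set. Applying this twice, we obtain $\beta<\beta'<\gamma$ and a stationary $S'\subseteq S\setminus\beta'$ such that for all $\xi\in S'$,
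$$r(\xi)\le\beta\qquad\text{and}\qquad\min\big([0,\xi)_T\setminus(\beta+1)\big)<\beta' .$$
By $(*)$, $S'$ is a $<_T$-chain. Its downward closure is a cofinal branch. ∎

## 4. Full iterability of $M_n^\#$

The next lemma does not involve $j$. We will apply it in the extension given by (D).

**Lemma 4** (ZF). *Suppose $V_\kappa\models\mathsf{ZFC}$ and $M$ is a $\kappa$-iterable candidate over $\emptyset$. There is a partial strategy $\Gamma$, definable from $M$ and $\kappa$, such that for every tree $T$ following $\Gamma$:*

1. *All models of $T$ are wellfounded.*
2. *If $T$ has limit length, and either this length has cofinality less than $\kappa$ or $T$ has a cofinal branch, then $\Gamma(T)$ is defined.*

*Proof.* By (A) in $V_\kappa$, the $\kappa$-strategy $\Sigma$ of $M$ is unique, and hulls of trees following $\Sigma$ follow $\Sigma$. Call a tree on $M$, of any length, *good* if all its countable hulls follow $\Sigma$. Let $\Gamma(T)$ be the unique cofinal branch $b$ such that $T^\frown b$ is good, if there is exactly one. We make two observations.

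(a) *A tree of length less than $\kappa$ is good if and only if it follows $\Sigma$.* Trees following $\Sigma$ are good by (A). Conversely, suppose a good $T$ first departs from $\Sigma$ at $\xi$, and let $T'=(T{\restriction}\xi)^\frown\Sigma(T{\restriction}\xi)$. Working in $V_\kappa$, collapse a countable elementary substructure of a large $H(\Theta)$ containing $T$ and $T'$. The two resulting hulls both follow $\Sigma$, yet they choose different branches through the same tree. This is impossible.

(b) *Goodness is absolute to transitive models of $\mathsf{ZFC}^-$ containing $\mathrm{HC}$ and $\Sigma{\restriction}\mathrm{HC}$.* For countable $\bar T$, an elementary embedding $\mathfrak A(\bar T)\to\mathfrak A(T)$ exists exactly when the tree of finite attempts to build one is illfounded. That tree is wellorderable, so its illfoundedness is absolute.

Now let $T$ follow $\Gamma$. If its length is a limit of cofinality $\rho<\kappa$, let $c$ be a cofinal subset of order type $\rho$. Otherwise put $\rho=\omega$, and let $c$ be a cofinal branch of $T$ if there is one, and $\emptyset$ if not. Let $A$ be a set of ordinals coding $V_\nu$, where $(2^\rho)^+<\nu<\kappa$. In the ZFC model $W=L[A,T,c]$, take a large regular $\Theta$ and an elementary map
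$$\pi:N\to H(\Theta),$$
where $N$ is transitive, has size $2^\rho$, and is closed under $\rho$-sequences. Arrange that the range of $\pi$ contains $T$, $c$, $\Sigma{\restriction}\mathrm{HC}$ and all ordinals $\le\rho$. Then $\pi$ fixes $\mathrm{HC}$ and $\Sigma{\restriction}\mathrm{HC}$. Write $\pi(\bar T,\bar c)=(T,c)$.

By (b) and elementarity, $\bar T{\restriction}(\xi+1)$ is good for every limit $\xi<\operatorname{lh}(\bar T)$. So $\bar T$ follows $\Sigma$ by (a). Its models are therefore wellfounded, and elementarity gives (1).

For (2), let $\bar b=\Sigma(\bar T)$, which belongs to $V_\nu\subseteq W$. We claim that $\bar b\in N$.

- If $\operatorname{lh}(T)$ has cofinality less than $\kappa$, then $\bar c$ is cofinal in $\operatorname{lh}(\bar T)$ and has order type $\rho$. So $\bar b$ is the downward closure of a subset of size $\rho$, and this subset belongs to $N$.
- Otherwise $\bar c$ is a cofinal branch of $\bar T$. Since $N$ is countably closed, $\operatorname{lh}(\bar T)$ has uncountable cofinality in $W$. The branches $\bar b$ and $\bar c$ are clubs, so they meet cofinally, and $\bar b=\bar c\in N$.

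By (a) and (b), $N$ satisfies that $\bar b$ is the unique cofinal branch for which $\bar T^\frown\bar b$ is good. By elementarity and (b), $T^\frown\pi(\bar b)$ is good.

Finally, the good branch is unique in $V$, not just in $W$. If $b\ne b'$ both gave good extensions of $T$, a common countable hull taken in $L[T,b,b']$ would give two trees following $\Sigma$ that choose different branches through the same tree. So $\Gamma(T)=\pi(\bar b)$. ∎

**Proposition 5.** *In $\mathrm{HOD}$, $M_n^\#$ exists and is fully iterable for every $n$.*

*Proof.* Let $V[G]$ be as in (D). By (A) and (B) in $V[G]_\kappa$, there is in $V[G]$ a unique $\kappa$-iterable $n$-candidate $M$ over $\emptyset$. Let $\Gamma$ be given by Lemma 4 in $V[G]$. By homogeneity, $M\in\mathrm{HOD}^V$.

Let $T\in V$ be a tree of limit length following $\Gamma$. If its length has cofinality less than $\kappa$ in $V$, the same holds in $V[G]$. Otherwise $T$ has a cofinal branch, by Theorem 2 in $V$. In both cases $\Gamma(T)$ is defined.

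By homogeneity, $\Gamma(T)\in V$, and $\Gamma{\restriction}V$ is definable in $V$ from ordinals. Thus $\Gamma{\restriction}V$ is a full iteration strategy for $M$. For every $\theta$, its restriction to the trees in HOD of length less than $\theta$ belongs to HOD. By (A) in HOD, the union of these restrictions is definable there. ∎

## 5. From $M_n^\#$ to $M_n^\#(X)$

**Proposition 6.** *In every set-generic extension $\mathrm{HOD}[h]$, $M_n^\#(X)$ exists and is fully iterable for every transitive $X$ and every $n$.*

*Proof.* Let $\theta$ be a $\beth$-fixed point of HOD above the ranks of $X$ and of the forcing. Let $A\in\mathrm{HOD}$ be a set of ordinals coding $V_\theta^{\mathrm{HOD}}$, with $\sup A\geq\theta$.

In HOD, apply (C) to $M_{n+2}^\#$ and $A$. Cut the iterate at the critical point of its top extender, and adjoin $A$. This gives a transitive model $Q\in\mathrm{HOD}$ of ZFC which contains $A$ and has $n+1$ Woodin cardinals above $\theta$. These remain Woodin in $Q[h]$, and
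$$V_\theta^{Q[h]}=V_\theta^{\mathrm{HOD}}[h]=V_\theta^{\mathrm{HOD}[h]} .$$

By (B), $Q[h]$ has a $\theta$-iterable $n$-candidate over $X$. All trees on it of length less than $\theta$ have rank less than $\theta$, so it is also $\theta$-iterable in $\mathrm{HOD}[h]$. By (A), these candidates and their strategies agree as $\theta$ increases. ∎

**Proof of Theorem 1.** Fix $n$ and a transitive $X\in V_\eta$, and let $g$ be $V$-generic for $\operatorname{Col}(\omega,V_\eta)$. We continue to write HOD for $\mathrm{HOD}^V$. By homogeneity, this is also the HOD of the structure $(V[g],\in,V)$.

Let $\mathcal W$ be the family of set-generic extensions $\mathrm{HOD}[h]\subseteq V[g]$ that contain $X$. In $V[g]$, the set $X$ is coded by a real, and each such $h$ is coded by a set of ordinals. So Vopěnka's theorem in $(V[g],\in,V)$ shows that $\mathcal W$ is directed under inclusion, and that every set of ordinals in $V[g]$ lies in a member of $\mathcal W$.

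By Proposition 6, each $W\in\mathcal W$ has its own $M_n^\#(X)$, with a full strategy $\Sigma^W$. These agree. Indeed, if $W\subseteq W'$ are in $\mathcal W$, then $W'$ is a set-generic extension of $W$. So for large $\theta$, a $\operatorname{Col}(\omega,\theta)$-extension $W^*$ of $W'$ is also a $\operatorname{Col}(\omega,\theta)$-extension of $W$. Proposition 6 applies to $W^*$. By homogeneity, its $M_n^\#(X)$ belongs to both $W$ and $W'$, and its strategy restricts to a strategy in each. By (A), the two models have the same mouse $M$, and $\Sigma^W\subseteq\Sigma^{W'}$.

A tree on $M$ is determined by $M$ and a set of ordinals, so every such tree in $V[g]$ lies in a member of $\mathcal W$. Hence $\Sigma=\bigcup_{W\in\mathcal W}\Sigma^W$ is a full strategy for $M$ in $V[g]$. Both $M$ and $\Sigma$ are definable from $X$ in $(V[g],\in,V)$. By homogeneity, the theory of $M$ with parameters from $X$ belongs to $V$, so $M\in V$. Likewise $\Sigma{\restriction}V$ takes values in $V$ and is definable there. It is a $(0,\mathrm{OR})$-strategy for $M$. ∎

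The consequences drawn from Theorem 1 in [11], namely iterability for stacks and projective determinacy in all set-generic extensions, follow as they do there.

**Remark.** The embedding $j$ was used only in Lemma 3 and in (D), and each use involves only a rank initial segment of $V$. So the proof works in ZF whenever a single $\kappa$ is the critical point of elementary embeddings $V_\alpha\to V_\alpha$ for arbitrarily large limit ordinals $\alpha$. In particular, a rank Berkeley cardinal [3] suffices.

## Appendix: proof of (D)

Call $\alpha>\omega$ *inaccessible* if no function from any $V_\beta$, $\beta<\alpha$, is cofinal in $\alpha$. Each $\kappa_i=j^i(\kappa)$ is inaccessible, and $V_{\kappa_i}\prec V_{\kappa_{i+1}}$. For a model $U$, write $U_\alpha$ for $V_\alpha^U$.

Let $\langle\mathbb P_\alpha\rangle$ be the following Easton iteration, with supports bounded below each inaccessible of $V$. Stage $\xi$ is trivial unless $\xi$ is inaccessible in $V$ and regular in $V[G_\xi]$. In that case, force with the sequences in $V[G_\xi]$ of length less than $\xi$ of elements of the ground model $V_\xi$, ordered by extension. This adds a surjection $g_\xi:\xi\to V_\xi$. We use names contained in $\{\check x:x\in V_\xi\}\times\mathbb P_\xi$, so $\mathbb P_\alpha\subseteq V_\alpha$ for inaccessible $\alpha$.

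Two usual properties of such iterations hold without choice, because their witnesses are canonical.

- *Homogeneity.* Two conditions at one stage are made compatible by transposing their values at each common coordinate. Each stage is definable from ground model parameters, so doing this recursively gives an automorphism making any two conditions of $\mathbb P_\alpha$ compatible (compare [1]).
- *Closure.* In $V[G_\alpha]$, a directed family in a tail $\mathbb P_\beta/G_\alpha$, indexed by an ordinal $\gamma<\alpha$, has a lower bound: take the union at each stage. The possible supports of its members are indexed in $V$ by a subset of $\mathbb P_\alpha\times\gamma$, so their union is bounded below every inaccessible above $\alpha$.

We show that $\mathbb P_\kappa$ works. Let $G_{\kappa_1}$ be any generic, and put $U=V[G_\kappa]$ and $U'=V[G_{\kappa_1}]$. Since $j$ fixes $\mathbb P_\kappa$ pointwise, it lifts to $j:U\to U'$, and the restrictions of the lift to sets belong to $U'$. In particular, $\kappa$ is regular in $U$, so stage $\kappa$ is forced to be nontrivial. By reflection, such stages are unbounded in $\kappa$, and hence in $\kappa_1$. Therefore every element of $U_{\kappa_1}=V_{\kappa_1}[G_\kappa]$ is wellorderable in $U'$.

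*Step 1: for $\gamma<\kappa$, $U'$ has no new $\gamma$-sequences of elements of $U$.* Assume this for all smaller ordinals. We first show that $U_{\kappa_1}\models\mathsf{DC}_\gamma$.

Let $Y,R\in U_{\kappa_1}$ be such that for every $s\in Y^{<\gamma}$ there is $y\in Y$ with $s\,R\,y$. In $U'$, the set $Y$ is wellorderable and $Y^{<\gamma}$ is unchanged. So $U'$ has a solution, that is, a function $f:\gamma\to Y$ with $(f{\restriction}\xi)\,R\,f(\xi)$ for all $\xi<\gamma$. Since $j(f{\restriction}\xi)=(j\circ f){\restriction}\xi$, the function $j\circ f$ is a solution for $j(Y),j(R)$. By elementarity, $U$ has a solution for $Y,R$.

As $\mathbb P_\kappa\in V_{\kappa_1}\prec V_{\kappa_2}$, we have $U_{\kappa_1}\prec U_{\kappa_2}$. So $\mathsf{DC}_\gamma$ holds in $U_{\kappa_2}$, which contains the tail $\mathbb P_{\kappa_1}/G_\kappa$. By closure and $\mathsf{DC}_\gamma$, this tail adds no $\gamma$-sequences of elements of $U$.

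*Step 2: $U_\kappa=U'_\kappa\models\mathsf{ZFC}$.* Suppose inductively that $\alpha<\kappa$, that $U_\alpha=U'_\alpha$, and that $j$ fixes $U_\alpha$ pointwise. Then $j(U_\alpha)=U_\alpha$ is wellorderable in $U'$, so $U_\alpha$ is wellorderable in $U$. Its size is less than $\kappa$, since a surjection $f:U_\alpha\to\kappa$ would satisfy $j(f)=f$. By Step 1, $U_{\alpha+1}=U'_{\alpha+1}$, and $j$ fixes this set pointwise too. Limit stages are immediate. Since $\kappa$ is regular in $U$, the claim follows.

*Step 3: Woodin cardinals.* For $p\in G_{\kappa_1}$, we have $j(p){\restriction}\kappa_1=p{\restriction}\kappa$, and the value of $j(p)$ at stage $\kappa_1$ is an initial segment of $g_\kappa$. Choose the generic at stage $\kappa_1$ to extend $g_\kappa$. Then $j[G_{\kappa_1}]$ is a directed family of size at most $\kappa_1$ in $\mathbb P_{\kappa_2}/G_{\kappa_1+1}$. By closure, we can choose $G_{\kappa_2}$ to contain it. So $j$ lifts to
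$$j:U'\to U''=V[G_{\kappa_2}].$$

The conclusion of Step 2 is forced by every condition. Applying the original $j$ to this fact once and twice gives $U'_{\kappa_1}=U''_{\kappa_1}$ and $U''_{\kappa_2}\models\mathsf{ZFC}$. The lift therefore restricts to an elementary embedding $U''_{\kappa+1}\to U''_{\kappa_1+1}$, and this restriction belongs to $U''_{\kappa_2}$. Thus $\kappa$ is $1$-extendible in that ZFC model, and hence a limit of Woodin cardinals there [6, §26]. Since $U''_\kappa=U_\kappa$, this proves (D). ∎
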